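\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\title[Regularization by complex Monge-Amp\`ere flows]{A short proof of the regularizing property of complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of T\^o's theorem that a complex Monge-Amp\`ere flow on a compact K\"ahler manifold instantly smooths any $\omega$-psh function with zero Lelong numbers. Existence follows from one barrier and one test function, with no gradient estimate. The same barrier gives uniqueness, under weaker assumptions than in the original statement.
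\end{abstract}
\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, with a smooth positive volume form $\Omega$ and a smooth path of K\"ahler forms $(\theta_t)_{t\in[0,T]}$ such that $\theta_0=\omega$. Given a smooth function $F(t,z,s)$ on $[0,T]\times X\times\R$, consider the flow
\[
(CMAF)\hskip1cm \frac{\partial\f_t}{\partial t}=\log\frac{(\theta_t+dd^c\f_t)^n}{\Omega}-F(t,z,\f_t).
\]
When $F$ does not depend on $s$, this is the scalar form of a twisted K\"ahler-Ricci flow.

\medskip
Song and Tian \cite{ST17} started the K\"ahler-Ricci flow from rough potentials in order to continue it past singular times. Sz\'ekelyhidi and Tosatti \cite{SzTo} let $F$ depend on the unknown, for continuous initial data, and deduced a regularity theorem for the stationary equation (see \cite{BLZ26} for a recent different approach to that theorem). For the twisted K\"ahler-Ricci flow, Guedj and Zeriahi \cite{GZ17} reached all initial data with zero Lelong numbers, and Di Nezza and Lu \cite{DNL17} proved uniqueness. T\^o \cite{To17} treated such data for general $F$, and later turned to Hermitian manifolds \cite{To18}.

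\medskip
We prove the following form of T\^o's theorem.

\medskip
\noindent\textbf{Theorem A.}
\textit{Assume that $\partial F/\partial s\geq-\lambda$ for some $\lambda\geq0$, and let $\f_0$ be an $\omega$-psh function whose Lelong numbers all vanish. Then $(CMAF)$ has a smooth solution on $(0,T]\times X$, with $\theta_t+dd^c\f_t>0$, such that $\f_t\to\f_0$ in $L^1(X)$ as $t\to0^+$. If $\partial F/\partial t$ is bounded from above, there is only one such solution.}

\medskip
This contains \cite[Theorem A]{To17}, where uniqueness is stated for $\lambda=0$ and $|\partial F/\partial t|$ bounded. We also recover the finer statements of that paper about $t\to0^+$. The convergence is
\begin{itemize}
\item uniform, when $\f_0$ is continuous;
\item in capacity, when $\f_0$ is bounded;
\item in energy, when $\f_0\in\mathcal E^1(X,\omega)$.
\end{itemize}

The existence proof in \cite{To17} first changes variables to make $F$ monotone and compares with the flow of \cite{GZ17}. It then bounds, in turn, $\dot\f$ from above, the oscillation of $\f$, $\dot\f$ from below, $\nabla\f$ and $\Delta\f$. The longest step is the gradient estimate, which follows \cite{Blo09,SzTo}. We replace this chain by two steps.

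First, the barrier of \cite[Lemma 2.9]{GZ17} involves $\f_0$ only through a term $(1-\beta t)\f_0$, and so it is bounded at time $t=1/\beta$. Since $\beta$ can be taken arbitrarily large, this is already the $C^0$ estimate. The same feature of the barrier is used in \cite{DGL26} to track singularities.

Second, the gradient enters the Laplacian estimate only through the quotient $|\nabla\f|^2_\omega/\tr_\omega\omega_t$, where $\omega_t=\theta_t+dd^c\f_t$. This is at most $|\nabla\f|^2_{\omega_t}$, and the heat operator applied to $e^{-\f}$ produces that term with the good sign. In fact $e^{-\f}$ absorbs every error term, those containing $\dot\f$ included. Gaining $|\nabla\f|^2_{\omega_t}$ from a nonlinear function of the potential is a familiar device, see \cite{Blo09,PS10}. What we observe is that it makes all the intermediate estimates unnecessary.

For uniqueness we shift one solution in time, as in \cite{DNL17,To17}. We pay for the resulting change in $\theta_t$ by a convex combination with the barrier. Such combinations are common in pluripotential comparison arguments, for instance in \cite{GLZ20}.

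\medskip
Section \ref{prelim} lists the classical results we quote; none of them concerns flows with rough initial data. The a priori estimates are in Section \ref{estimates}. Existence and the behavior at $t=0$ are proved in Section \ref{existence}, and uniqueness in Section \ref{uniq}.

\section{Preliminaries and Strategy}\label{prelim}

\subsection{Plurisubharmonic functions and Lelong numbers}
By \cite{Dem92,BK07}, there are smooth strictly $\omega$-psh functions $f_j$ decreasing to $\f_0$. Subtracting a constant from $\f$ only translates $F$ in the variable $s$, which preserves our assumptions. We may therefore assume throughout that
\[
\f_0\leq f_j\leq 0 .
\]

We use Hartogs' lemma in the following form: if $u_k\to u$ in $L^1$, all these functions being $K\omega$-psh for a fixed $K$, and if $f$ is continuous, then $\limsup_k\sup_X(u_k-f)\leq\sup_X(u-f)$. We also need the uniform version of Skoda's integrability theorem.

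\begin{thm}[\cite{Sko72,Zer01}]\label{skoda}
Let $\mathcal U$ be an $L^1$-compact set of $K\omega$-psh functions, all of which have zero Lelong number at every point. Then $\sup_{u\in\mathcal U}\int_Xe^{-pu}\,\Omega<\infty$ for every $p>0$.
\end{thm}

\subsection{The elliptic equation and a Laplacian inequality}
Put $V=\int_X\omega^n$.

\begin{thm}[\cite{Yau78,Kol98}]\label{yau}
Let $h>0$ be smooth with $\int_Xh\,\Omega=V$. There is a smooth function $u$ with $\omega+dd^cu>0$, $(\omega+dd^cu)^n=h\,\Omega$ and $\sup_Xu=0$. Moreover $\|u\|_{L^\infty}$ is bounded in terms of $X,\omega,\Omega$ and an upper bound for $\|h\|_{L^2}$.
\end{thm}

For a K\"ahler form $\omega'$ we write $\Delta_{\omega'}u=\tr_{\omega'}(dd^cu)$ and $|\nabla u|^2_{\omega'}=\tr_{\omega'}(du\wedge d^cu)$. The Aubin-Yau inequality \cite{Yau78,Siu87} gives a constant $B$, depending only on $\omega$, such that for every K\"ahler form $\omega'$
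\begin{equation}\label{AY}
\Delta_{\omega'}\log\tr_\omega\omega'\geq\frac{\Delta_\omega\log(\omega'^n/\omega^n)}{\tr_\omega\omega'}-B\tr_{\omega'}\omega .
\end{equation}

\subsection{Comparison principle}
Write
\[
\cP_t(v)=\log\frac{(\theta_t+dd^cv)^n}{\Omega}-F(t,z,v).
\]
A \emph{solution} on a time interval is a smooth function $\f$ with $\theta_t+dd^c\f_t>0$ and $\dot\f_t=\cP_t(\f_t)$. Replacing the equality by $\leq$ or $\geq$ defines \emph{subsolutions} and \emph{supersolutions}. A solution on $(0,T]$ \emph{starts from} $\f_0$ if $\f_t\to\f_0$ in $L^1$ as $t\to0^+$.

\begin{lem}\label{comp}
Let $v,w$ be continuous on $[t_0,t_1]\times X$, and smooth and strictly $\theta_t$-psh for $t>t_0$. Assume that $\dot v\leq\cP_t(v)+\eta$ and $\dot w\geq\cP_t(w)$ for $t>t_0$, where $\eta\geq0$ is a constant. Then
\[
v-w\leq e^{\lambda T}\Big(\max\big\{\sup_X(v_{t_0}-w_{t_0}),0\big\}+\eta T\Big).
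\]
\end{lem}

\begin{proof}
Fix $\eta'>\eta$ and let $H=e^{-\lambda(t-t_0)}(v-w)-\eta'(t-t_0)$. Suppose that $H$ has a positive maximum at a point with $t>t_0$. At that point $v>w$ and $dd^cv\leq dd^cw$, so $\dot v-\dot w\leq\lambda(v-w)+\eta$. This gives $\dot H<0$, which is impossible. Hence $H\leq\max\{\sup_XH_{t_0},0\}$, and we let $\eta'\to\eta$.
\end{proof}

\begin{cor}\label{weakcomp}
Let $\f$ be a solution starting from $\f_0$, and let $w$ be a supersolution on $[0,T]$ with $w_0\geq\f_0$. Then $\f\leq w$.
\end{cor}

\begin{proof}
By Hartogs' lemma, $\limsup_{\tau\to0}\sup_X(\f_\tau-w_\tau)\leq0$. Apply Lemma \ref{comp} on $[\tau,T]$ and let $\tau\to0$.
\end{proof}

\subsection{Evans-Krylov and Schauder estimates}
We use short time existence for smooth strictly parabolic equations on $X$, the linear interior Schauder estimates \cite{Lie96}, and the real Evans-Krylov theorem stated below. H\"older norms are parabolic, and $Q_r=(-r^2,0]\times B_r\subset\R\times\R^d$.

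\begin{thm}[\cite{Kry82,WaL92}]\label{EK}
Let $\Phi$ be a concave function on real symmetric $d\times d$ matrices, with $\Lambda^{-1}\tr R'\leq\Phi(R+R')-\Phi(R)\leq\Lambda\tr R'$ whenever $R'\geq0$. There are $\alpha=\alpha(d,\Lambda)\in(0,1)$ and $C=C(d,\Lambda,r)$ such that every smooth solution of $\dot u=\Phi(D^2u)+g$ on $Q_{2r}$ satisfies
\[
\|u\|_{C^{2,\alpha}(Q_r)}\leq C\big(\|u\|_{L^\infty(Q_{2r})}+\|g\|_{C^\alpha(Q_{2r})}+|\Phi(0)|\big).
\]
\end{thm}

\subsection{Strategy of the proof}
We run the flow from $f_j$ and let $j\to\infty$. Lemma \ref{barrier} bounds these solutions for $t>0$, uniformly in $j$, and keeps them almost above $\f_0$ for small $t$. Proposition \ref{second} turns a bound on $|\f|$ into uniform parabolicity, and all higher estimates follow.

By \emph{the data} we mean $X,\Omega,\theta,F,T,\lambda$. Fix $K\geq1$ with
\[
K^{-1}\omega\leq\theta_t\leq K\omega,\qquad -K\omega\leq\dot\theta_t\leq K\omega,
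\]
and set
\[
C_0=\sup\Big|\log\frac{\theta_t^n}{\Omega}\Big|+\sup|F(t,z,0)|,\qquad M=C_0Te^{\lambda T},
\]
\[
\beta_0=\max\{K(K+1),\,2\lambda,\,2/T\}.
\]
Since $F+\lambda s$ is nondecreasing in $s$, there is a constant $C_1$ such that
\begin{equation}\label{Fup}
F(t,z,s)\leq C_1-\lambda s\qquad\text{for all } s\leq M .
\end{equation}

\section{A priori estimates}\label{estimates}

\subsection{Bounding $\f_t$}
For $m\geq0$, the function $y(t)=(m+C_0(t-t_0))e^{\lambda(t-t_0)}$ satisfies $\dot y\geq C_0+\lambda y$ for $t\geq t_0$. Thus $y$ is a supersolution and $-y$ is a subsolution. Lemma \ref{comp} and Corollary \ref{weakcomp} give the following.

\begin{lem}\label{ode}
A solution which starts from $\f_0$, or from a smooth nonpositive function, is at most $M$. A solution with $\f_{t_0}\geq-m$, where $m\geq0$, satisfies $\f_t\geq-(m+C_0T)e^{\lambda T}$ for $t\geq t_0$.
\end{lem}

The next lemma adapts \cite[Lemma 2.9]{GZ17} to $(CMAF)$.

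\begin{lem}\label{barrier}
Let $\beta\geq\beta_0$ and $0\leq\tau\leq T/2$. Let $f\leq M$ be a smooth $\theta_\tau$-psh function with $\int_Xe^{-4\beta f}\Omega\leq I$. There are a K\"ahler form $\chi$ and a function $b$, continuous on $[0,1/\beta]\times X$ and smooth for $t>0$, such that $b_0=f$ and, for $0<t\leq1/\beta$,
\begin{gather}
(1-\beta t)f-c(t)\leq b_t\leq M,\label{b1}\\
\theta_{\tau+t}+dd^cb_t\geq(1-\beta t)(\theta_\tau+dd^cf)+t\chi,\label{b2}\\
\dot b_t\leq\log\frac{(t\chi)^n}{\Omega}-C_1+\lambda b_t .\label{b3}
\end{gather}
Here $c(t)=At-nt\log t$, and $A>0$ depends only on $\beta$, $I$ and the data. Every solution $\f$ on $[\tau,T]$ with $\f_\tau=f$ satisfies $\f_{\tau+t}\geq b_t$ for $0\leq t\leq1/\beta$.
\end{lem}

\begin{proof}
Put $\kappa=V/\int_Xe^{-2\beta f}\Omega$. The bound $f\leq M$ controls $\kappa$ from above, and the Cauchy-Schwarz inequality controls it from below by a positive constant. Theorem \ref{yau} gives a K\"ahler form $\chi=\omega+dd^cu$ with
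\[
\chi^n=\kappa e^{-2\beta f}\Omega,\qquad -A_1\leq u\leq0,
\]
where $A_1$ depends only on $\beta$, $I$ and the data. With $A_2>0$ to be chosen, set
\[
b_t=(1-\beta t)f+tu+nt\log t-A_2t .
\]
Since $t\leq1/\beta<1$, (\ref{b1}) holds with $A=A_1+A_2$. The left side of (\ref{b2}) minus the right side equals
\[
\theta_{\tau+t}-\theta_\tau+\beta t\,\theta_\tau-t\omega\geq t\,(-K+\beta/K-1)\,\omega\geq0 .
\]
Next, we have $f\leq M$, $0\leq\lambda(1-\beta t)\leq\beta$ and $\lambda t\leq1/2$. Therefore
\begin{align*}
\dot b_t-\log\frac{(t\chi)^n}{\Omega}-\lambda b_t
&=\big(\beta-\lambda(1-\beta t)\big)f+(1-\lambda t)(u-A_2)\\
&\qquad+n-\log\kappa-\lambda nt\log t\\
&\leq\beta M-A_2/2+n-\log\kappa+\lambda n ,
\end{align*}
and (\ref{b3}) holds for a large, controlled $A_2$. Finally, (\ref{Fup}) and (\ref{b1})--(\ref{b3}) give $\dot b_t\leq\cP_{\tau+t}(b_t)$, so the last claim follows from Lemma \ref{comp}.
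\end{proof}

\subsection{Bounding $\dot\f_t$ and $\Delta\f_t$}

\begin{prop}\label{second}
Let $\f$ be a solution on $[t_0,t_1]$ with $|\f|\leq m$, and let $\omega_t=\theta_t+dd^c\f_t$. There is a constant $C$, depending only on $m$ and the data, such that for $t_0<t\leq t_1$
\[
|\dot\f_t|\leq\frac{C}{t-t_0},\qquad e^{-C/(t-t_0)}\,\omega\leq\omega_t\leq e^{C/(t-t_0)}\,\omega .
\]
\end{prop}

\begin{proof}
The letter $C$ denotes various positive constants depending only on $m$ and the data. Let $L=\partial_t-\Delta_{\omega_t}$ and
\[
U=\tr_\omega\omega_t,\quad S=\tr_{\omega_t}\omega,\quad N=|\nabla\f|^2_{\omega_t},\quad W=1+S+N+|\dot\f| .
\]
Write the equation as $\dot\f=\log(\omega_t^n/\omega^n)+G(t,z,\f)$, where $G=\log(\omega^n/\Omega)-F$. The function $G$ and its first and second derivatives are bounded for $|s|\leq m$. The eigenvalues of $\omega_t$ with respect to $\omega$ lie in $[1/S,U]$, and their product is $e^{\dot\f-G}$. Hence
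\begin{gather}
1/U\leq S,\qquad |\nabla\f|^2_\omega\leq UN,\label{e1}\\
-\dot\f\leq n\log S+C,\qquad \log U\leq\dot\f+(n-1)\log S+C.\label{e2}
\end{gather}

\smallskip
\noindent\textbf{Step 1.} \emph{We have $Le^{-\f}\leq C-W/C$.} By (\ref{e2}), $-\dot\f\leq S/(4K)+C$, so that $\dot\f\geq|\dot\f|-S/(2K)-C$. Since $\tr_{\omega_t}\theta_t\geq S/K$, we get
\[
-e^{\f}Le^{-\f}=\dot\f-n+\tr_{\omega_t}\theta_t+N\geq\frac{W}{2K}-C .
\]
The claim follows because $|\f|\leq m$.

\smallskip
\noindent\textbf{Step 2.} \emph{Both $h=-\dot\f$ and $h=\log U$ satisfy $h\leq CW$ and $Lh\leq CW$.} The bound $h\leq CW$ is clear for $-\dot\f$, and follows from (\ref{e2}) for $\log U$. Differentiating the equation in time gives
\[
L(-\dot\f)=-\tr_{\omega_t}\dot\theta_t-\frac{\partial G}{\partial t}-\frac{\partial G}{\partial s}\,\dot\f\leq CW .
\]
Since $\dot U=\tr_\omega\dot\theta_t+\Delta_\omega\dot\f$, inequality (\ref{AY}) gives
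\[
L\log U\leq BS+\frac{\tr_\omega\dot\theta_t+\Delta_\omega[G(t,z,\f)]}{U}.
\]
By the chain rule the numerator is at most $C(1+U+|\nabla\f|_\omega^2)$. So (\ref{e1}) yields $L\log U\leq BS+C(S+1+N)\leq CW$.

\smallskip
\noindent\textbf{Step 3.} For either choice of $h$, put
\[
H=(t-t_0)h+Ae^{-\f}.
\]
By Steps 1 and 2, $LH\leq C(1+T)W+A(C-W/C)$. For a large, controlled $A$ this is at most $AC$. The maximum principle gives $H\leq Ae^m+ACT$, and hence $h\leq C/(t-t_0)$.

We have thus bounded the eigenvalues of $\omega_t$ from above by $e^{C/(t-t_0)}$, and their product from below by $e^{-C/(t-t_0)}$. The lower bound on each eigenvalue and the upper bound on $\dot\f$ follow.
\end{proof}

\subsection{Higher order estimates}
This step is standard. We reduce it to Theorem \ref{EK} as in \cite{WaY12,TWWY15,Chu16}.

\begin{prop}\label{higher}
In the setting of Proposition \ref{second}, for all $k$ and $\e>0$, the norm $\|\f\|_{C^k([t_0+\e,t_1]\times X)}$ is bounded in terms of $k,\e,m$ and the data.
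\end{prop}

\begin{proof}
For $t\geq t_0+\e/2$, Proposition \ref{second} bounds $|\dot\f|$ and $|\Delta_\omega\f|$. The linear elliptic $W^{2,p}$ estimate, with $p>2n$, then bounds $|\nabla\f|_\omega$. On a coordinate ball write $\theta_t=dd^c\rho_t$, with $\rho$ smooth in $(t,z)$. The function $u=\rho+\f$ satisfies
\[
\dot u=\log\det(u_{j\bar k})+g,\qquad\Lambda^{-1}\leq(u_{j\bar k})\leq\Lambda ,
\]
where $\Lambda$ is controlled. Here $g$ is a fixed smooth function of $(t,z,u)$, so it has a controlled Lipschitz norm in $(t,z)$.

Let $R\mapsto R^{\mathbb C}$ be the linear map taking real Hessians to complex Hessians, and set
\[
\Phi(R)=\min\big\{\tr(ZR^{\mathbb C})-\log\det Z-n\ :\ Z\text{ Hermitian},\ \Lambda^{-1}\leq Z\leq\Lambda\big\}.
\]
This is a minimum of uniformly elliptic affine functions, so it is concave and uniformly elliptic. If $\Lambda^{-1}\leq R^{\mathbb C}\leq\Lambda$, the minimum is attained at $Z=(R^{\mathbb C})^{-1}$ and equals $\log\det R^{\mathbb C}$. Thus $\dot u=\Phi(D^2u)+g$, and Theorem \ref{EK} bounds $u$ in $C^{2,\alpha}$ on smaller cylinders.

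Each first spatial derivative of $u$ now solves a uniformly parabolic linear equation, whose coefficients and right side are bounded in $C^\alpha$. Repeated use of the Schauder estimates bounds all spatial derivatives. The equation then bounds the time derivatives.
\end{proof}

\begin{cor}\label{smoothdata}
Every smooth strictly $\omega$-psh function $f\leq0$ is the initial value of a solution on $[0,T]$.
\end{cor}

\begin{proof}
Let $T^*\leq T$ be the maximal existence time. By Lemma \ref{ode}, the solution is bounded on $[0,T^*)$. By Propositions \ref{second} and \ref{higher}, it extends smoothly to $T^*$, with $\omega_{T^*}>0$. Short time existence then forces $T^*=T$.
\end{proof}

\section{Proof of Theorem A: existence}\label{existence}

\subsection{Convergence in $L^1$}
Let $\f^j$ be the solution on $[0,T]$ with initial value $f_j$. The sequence $\f^j$ is decreasing by Lemma \ref{comp}, and $\f^j\leq M$.

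Fix $\beta\geq\beta_0$. The integral $I=\int_Xe^{-4\beta\f_0}\Omega$ is finite by Theorem \ref{skoda}, and it bounds the corresponding integral for every $f_j$. Lemma \ref{barrier} therefore gives
\begin{equation}\label{low}
\f^j_t\geq(1-\beta t)f_j-c_\beta(t),\qquad0<t\leq1/\beta,
\end{equation}
where $c_\beta$ does not depend on $j$ and $c_\beta(t)\to0$ as $t\to0$. At $t=1/\beta$ the right side is a constant. By Lemma \ref{ode}, the functions $\f^j$ are thus uniformly bounded on $[1/\beta,T]\times X$.

Since $\beta$ is arbitrarily large, Propositions \ref{second} and \ref{higher} show that $\f^j$ converges to a solution $\f$ on $(0,T]$, in $C^\infty([\e,T]\times X)$ for every $\e>0$. From (\ref{low}) and $\f_0\leq f_j\leq0$ we get
\[
\f_0-c_{\beta_0}(t)\leq\f_t\leq\f^j_t,\qquad 0<t\leq1/\beta_0 .
\]
Consequently, at every point where $\f_0$ is finite,
\begin{equation}\label{sandwich}
|\f_t-\f_0|\leq(f_j-\f_0)+\|\f^j_t-f_j\|_{L^\infty}+c_{\beta_0}(t).
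\end{equation}
For fixed $j$, the last two terms tend to $0$ with $t$. Since $f_j\to\f_0$ in $L^1$, it follows that $\f_t\to\f_0$ in $L^1$. This proves the existence part of Theorem A.

\subsection{Uniform convergence and convergence in capacity}
If $\f_0$ is continuous, then $f_j\to\f_0$ uniformly by Dini's theorem. If $\f_0$ is bounded, then $f_j\to\f_0$ in capacity \cite[Proposition 3.7]{GZ05}, and $\f$ is uniformly bounded by Lemma \ref{ode} applied to the $\f^j$. In both cases (\ref{sandwich}) transfers the convergence to $\f_t$.

\subsection{Convergence in energy}
For a K\"ahler form $\theta$ and a smooth $\theta$-psh function $v$, let
\[
E_\theta(v)=\frac1{(n+1)V}\sum_{k=0}^n\int_Xv\,(\theta+dd^cv)^k\wedge\theta^{n-k}.
\]
This functional is nondecreasing in $v$. One has $E_\omega(f_j)\searrow E_\omega(\f_0)$, and $\f_0\in\mathcal E^1(X,\omega)$ means that this limit is finite \cite{GZbook}. We show that in this case $E_{\theta_t}(\f_t)\to E_\omega(\f_0)$.

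For every $j$, we have $E_{\theta_t}(\f_t)\leq E_{\theta_t}(\f^j_t)\to E_\omega(f_j)$ as $t\to0$. This gives the upper bound. For the lower bound, take $t\leq1/\beta_0$ and $v=(1-\beta_0t)f_j$. Then
\[
f_j\leq v\leq0,\qquad 0\leq\theta_t+dd^cv\leq(\omega+dd^cf_j)+Ct\omega,\qquad\theta_t\leq(1+Kt)\omega .
\]
Expanding the products gives $E_{\theta_t}(v)\geq(1+Ct)E_\omega(f_j)$, with $C$ independent of $j$. By (\ref{low}),
\[
E_{\theta_t}(\f^j_t)\geq(1+Ct)E_\omega(\f_0)-K^nc_{\beta_0}(t).
\]
Let $j\to\infty$, and then $t\to0$.

\section{Uniqueness of the solution}\label{uniq}

We first extend the lower bound (\ref{low}) to an arbitrary solution.

\begin{lem}\label{anylow}
Let $\psi$ be a solution starting from $\f_0$, and let $\beta\geq\beta_0$. There is a function $c(t)\geq0$, tending to $0$ with $t$, such that
\[
\psi_t\geq(1-\beta t)\f_0-c(t),\qquad 0<t<1/\beta .
\]
\end{lem}

\begin{proof}
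The set $\{\f_0\}\cup\{\psi_\tau:0<\tau\leq T\}$ is compact in $L^1$, and consists of $K\omega$-psh functions with zero Lelong numbers. By Theorem \ref{skoda}, $\int_Xe^{-4\beta\psi_\tau}\Omega$ is bounded independently of $\tau$. Also $\psi\leq M$. For $0<\tau\leq T/2$, Lemma \ref{barrier} therefore gives $\psi_{\tau+t}\geq(1-\beta t)\psi_\tau-c(t)$, with $c$ independent of $\tau$. Letting $\tau\to0$, we obtain the claim almost everywhere. It then holds everywhere, by the submean value inequality for $\f_0$ and the continuity of $\psi_t$.
\end{proof}

\begin{thm}\label{unique}
Assume that $\partial F/\partial t\leq C'$ for some $C'\geq0$. Then any two solutions $\f,\psi$ starting from $\f_0$ coincide.
\end{thm}

\begin{proof}
Put $t_*=1/(2\beta_0)$. By symmetry and Lemma \ref{comp}, it suffices to prove that $\f_t\leq\psi_t$ for $0<t\leq t_*$. Fix $a\in(0,1)$, set $\beta=\max\{\beta_0,2K/a\}$, and let $c$ be given by Lemma \ref{anylow} for $\psi$ and $\beta$. Let $0<\sigma<1/\beta$. Note that $t_*+\sigma\leq T$.

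\smallskip
\noindent\textbf{Step 1.} \emph{A smooth initial value with some positivity to spare.} The continuous functions $(1-\beta\sigma)f_j-\psi_\sigma$ decrease to a function which is at most $c(\sigma)$. By compactness of $X$, for $j$ large the function $g=(1-\beta\sigma)f_j$ satisfies
\begin{equation}\label{g}
\f_0\leq g\leq0,\qquad g\leq\psi_\sigma+c(\sigma)+\sigma,\qquad\omega+dd^cg\geq\beta\sigma\,\omega .
\end{equation}
Let $v$ be the solution on $[0,T]$ with initial value $g$. Then $\f\leq v\leq M$ by Corollary \ref{weakcomp} and Lemma \ref{ode}. Let $b$ and $\chi$ be given by Lemma \ref{barrier} with $\tau=0$, $f=g$, the exponent $\beta_0$, and $I=\int_Xe^{-4\beta_0\f_0}\Omega$. For $0<t\leq t_*$ we have
\begin{equation}\label{bv}
\f_0-C\leq b_t\leq v_t,\qquad\theta_t+dd^cb_t\geq\tfrac12\beta\sigma\,\omega+t\chi ,
\end{equation}
where $C$ is independent of $a$ and $\sigma$.

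\smallskip
\noindent\textbf{Step 2.} \emph{The function $w=(1-a)v+ab$ satisfies $\dot w_t\leq\cP_{t+\sigma}(w_t)+C'\sigma$ for $0<t\leq t_*$.} Since $\theta_{t+\sigma}\geq\theta_t-K\sigma\omega$ and $a\beta/2\geq K$, (\ref{bv}) gives
\[
\theta_{t+\sigma}+dd^cw_t\geq(1-a)(\theta_t+dd^cv_t)+a\,t\chi>0 .
\]
By the concavity of $\log\det$, the equation for $v$, and (\ref{b3}),
\[
\log\frac{(\theta_{t+\sigma}+dd^cw_t)^n}{\Omega}\geq\dot w+(1-a)F(t,z,v)+a(C_1-\lambda b).
\]
Now $w\leq v\leq M$. Hence $\partial F/\partial s\geq-\lambda$ and (\ref{Fup}) give, respectively,
\[
F(t,z,v)\geq F(t,z,w)-\lambda(v-w),\qquad C_1-\lambda b\geq F(t,z,w)+\lambda(w-b).
\]
The terms in $\lambda$ cancel in the convex combination, because $(1-a)(v-w)=a(w-b)$. It remains to note that $F(t,z,w)\geq F(t+\sigma,z,w)-C'\sigma$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.} Apply Lemma \ref{comp} to $t\mapsto w_{t-\sigma}$ and $\psi$ on $[\sigma,\sigma+t_*]$. Using $w_0=g$, (\ref{g}) and (\ref{bv}), we obtain for $0<t\leq t_*$
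\[
(1-a)\f_t+a(\f_0-C)\leq w_t\leq\psi_{t+\sigma}+e^{\lambda T}\big(c(\sigma)+\sigma+C'T\sigma\big).
\]
Let $\sigma\to0$ with $a$ fixed, and then let $a\to0$. This gives $\f_t\leq\psi_t$ on the dense set $\{\f_0>-\infty\}$, and hence on $X$ by continuity. Theorem A is proved.
\end{proof}

\begin{rmk}
It is natural to compensate for $\theta_{t+\sigma}-\theta_t$ by rescaling the potential by a factor $1-O(\sigma)$, as the change of variables in \cite[Section 4.1]{To17} does. However, this raises the potential where it is very negative, and there we have no upper bound on $\partial F/\partial s$. The convex combination above only lowers $v$, so that no such bound is needed.
\end{rmk}

\end{document}
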